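\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}

\title{The local density of triangle-free graphs near one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that some $\lfloor n/2\rfloor$ vertices of any $n$-vertex triangle-free graph span at most $n^2/50$ edges. Erd\H{o}s, Faudree, Rousseau and Schelp conjectured more generally that the blowup of the $5$-cycle is extremal for sets of $\lfloor\alpha n\rfloor$ vertices whenever $53/120\le\alpha\le 17/30$. Brandt disproved this for $\alpha<0.474$. We show that it is false for every $\alpha<1/2$ in its range. On the other hand, we prove it for $1/2\le\alpha\le 1/2+\gamma$ and all triangle-free graphs with an independent set of size $(2/5-\gamma)n$, where $\gamma>0$ is an absolute constant. In particular, Erd\H{o}s's conjecture holds for these graphs. We also show that our counterexamples are optimal in this class up to an error $O((1/2-\alpha)^2)n^2$.
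\end{abstract}

\noindent\textbf{Keywords:} Triangle-free graph, sparse half, local density, independent set, Petersen graph, blowup

\section{Introduction}

This paper concerns the sparsest subsets of a given size in triangle-free graphs. By Mantel's theorem, an $n$-vertex graph with more than $n^2/4$ edges has a triangle. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} proposed a local form of this problem. For $\alpha\in(0,1]$ put
\[
\beta(\alpha):=\limsup_{n\to\infty}\ \max_G\ \min_{|S|=\lfloor\alpha n\rfloor}\frac{e(G[S])}{n^2},
\]
where $G$ ranges over the triangle-free graphs on $n$ vertices and $S\subseteq V(G)$. The best known instance of the problem is $\alpha=1/2$.

\begin{conjecture}[Erd\H{o}s~\cite{Erdos}]\label{c:erdos}
In every triangle-free graph on $n$ vertices, some $\lfloor n/2\rfloor$ vertices span at most $n^2/50$ edges.
\end{conjecture}

Such a set is called a \emph{sparse half}. A \emph{blowup} of a graph $H$ has an independent set for each vertex of $H$ and a complete bipartite graph for each edge. It is \emph{uniform} if the independent sets have equal sizes. The uniform blowups of $C_5$ and of the Petersen graph both show that $1/50$ cannot be lowered. Conjecture~\ref{c:erdos} is expected to be one point of a range in which $C_5$ is extremal.

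\begin{conjecture}[Erd\H{o}s, Faudree, Rousseau, Schelp~\cite{EFRS}]\label{c:efrs}
We have $\beta(\alpha)=(5\alpha-2)/25$ for $53/120\le\alpha\le17/30$, and $\beta(\alpha)=(2\alpha-1)/4$ for $17/30\le\alpha\le1$.
\end{conjecture}

Krivelevich~\cite{Kriv} proved Conjecture~\ref{c:efrs} for $\alpha\ge0.6$, and Balogh, Clemen and Lidick\'y~\cite{BCL} for $\alpha\ge0.579$. Brandt~\cite{Brandt} used the Higman--Sims graph to disprove it for $\alpha<0.474$. As far as we know, the interval between these values has remained open. In Section~\ref{s:lower} we settle the part of it that lies below $1/2$.

\begin{thm}\label{t:lower}
For every $\alpha\in(2/5,1/2)$ we have $\beta(\alpha)>(5\alpha-2)/25$. Moreover, for $0<s\le 3/100$,
\[
\beta\Big(\frac12-s\Big)\ge\frac1{50}-\frac{2}{15}s-4s^2 .
\]
\end{thm}

So if Conjecture~\ref{c:erdos} is true, then $1/2$ is the smallest $\alpha>2/5$ at which $C_5$ is extremal. The counterexamples are small. One has $105$ vertices, any $51$ of which span at least $194$ edges, while the uniform blowup of $C_5$ of the same order has $51$ vertices spanning $189$ edges.

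Conjecture~\ref{c:erdos} is known for several classes of graphs. Keevash and Sudakov~\cite{KS} proved it for average degree at least $\frac25n$. Norin and Yepremyan~\cite{NY} proved it for average degree at least $(\frac25-\gamma)n$, for graphs close to the uniform blowup of the Petersen graph, and for minimum degree at least $\frac5{14}n$. The last condition was weakened by Bedenknecht, Mota, Reiher and Schacht~\cite{BMRS}, and then to minimum degree above $n/3$ by Bispo, Mendon\c{c}a and Mota~\cite{BMM}. Razborov~\cite{Raz} obtained the bound $\frac{27}{1024}n^2$ in general, and proved the conjecture for graphs with an independent set of size $\frac25n$. Both extremal examples lie on the boundary of this class, and he remarked that he could not pass below $2/5$. Our second result does so, and treats all $\alpha$ near $1/2$.

\begin{thm}\label{t:upper}
There are constants $\gamma>0$ and $K$ with the following property. Let $G$ be a triangle-free graph on $n$ vertices in which some set of at least $(\frac25-\gamma)n$ vertices spans at most $\gamma n^2$ edges, and let $|\alpha-\frac12|\le\gamma$. Then some $\lfloor\alpha n\rfloor$ vertices of $G$ span at most $bn^2$ edges, where
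\[
b=\begin{cases}
\dfrac{5\alpha-2}{25}, & \text{if }\alpha\ge\frac12,\\[2ex]
\dfrac1{50}-\dfrac2{15}\Big(\dfrac12-\alpha\Big)+K\Big(\dfrac12-\alpha\Big)^2, & \text{if }\alpha\le\frac12.
\end{cases}
\]
\end{thm}

The first bound is attained by the blowup of $C_5$. The graphs of Theorem~\ref{t:lower} have independence number close to $\frac25n$, so the second bound is sharp apart from the value of $K$. For $\alpha=1/2$ the theorem says that a triangle-free graph has a sparse half as soon as its independence number, or the degree of a single vertex, is at least $(\frac25-\gamma)n$. It contains Razborov's theorem on independent sets, as well as the average degree theorem and the Petersen theorem of~\cite{NY}.

The main step towards Theorem~\ref{t:upper} is to show that there is no third extremal example with a large independent set. For finite graphs this reads as follows.

\begin{thm}\label{t:unique}
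Let $G$ be a triangle-free graph on $n$ vertices with an independent set of size at least $\frac25n$. If every $\lfloor n/2\rfloor$ vertices span at least $n^2/50$ edges, then $G$ is a uniform blowup of $C_5$ or of the Petersen graph.
\end{thm}

We prove a version of Theorem~\ref{t:unique} for graph limits in Sections~\ref{s:indep} and~\ref{s:extremal}. In Section~\ref{s:local} we study graphs close to the two extremal examples, adapting the method of~\cite{NY}, and deduce Theorem~\ref{t:upper}. The constant $\gamma$ comes from a compactness argument and is not explicit. We do not prove Conjecture~\ref{c:erdos} for graphs with smaller independence number.

\section{Notation and Preliminary Results}

We represent the Petersen graph $P$ on the $2$-subsets of $[5]$, with disjoint sets adjacent, and write $ij$ for $\{i,j\}$. The \emph{star} $Z_i$ consists of the four pairs containing $i$. The maximal independent sets of $P$ are the five stars and the ten vertex neighborhoods. Each vertex outside a star has exactly two neighbors in it. As in~\cite{NY}, let $P^*$ be obtained from $P$ by adding vertices $w_1,\dots,w_5$, where the neighborhood of $w_i$ is $Z_i$. This graph is triangle-free. We also put $C_5^*:=C_5$.

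A \emph{weighted graph} is a pair $(H,\omega)$ with $\omega:V(H)\to[0,\infty)$. A \emph{selection} is a function $f:V(H)\to[0,1]$. We say that $f$ takes the \emph{amount} $\omega(v)f(v)$ from $v$, and define its size and cost by
\[
|f|:=\sum_v\omega(v)f(v),\qquad e(f):=\sum_{uv\in E(H)}\omega(u)f(u)\,\omega(v)f(v).
\]
The following rounding argument is standard.

\begin{lem}\label{l:round}
Let $X$ be a set of vertices of equal positive weight. Any selection $f$ can be changed on $X$, preserving $|f|$ and not increasing $e(f)$, so that $0<f(v)<1$ for at most one $v\in X$.
\end{lem}
\begin{proof}
Suppose that $u,v\in X$ both have fractional values. If an amount $z$ is moved from $u$ to $v$, then $e(f)$ is a concave function of $z$. Its minimum is therefore attained when $f(u)$ or $f(v)$ reaches $0$ or $1$. Repeat.
\end{proof}

We use graph limits, for which we refer to~\cite{Lovasz}. To keep the numbers integral we work on $\Omega=[0,10]$, and $|S|$ denotes the Lebesgue measure of $S\subseteq\Omega$. All sets and functions are measurable, and null sets are ignored. A \emph{graphon} is a symmetric function $W:\Omega^2\to[0,1]$. For $f:\Omega\to[0,1]$ put
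\[
|f|:=\int f,\qquad e(f):=\frac12\iint W(x,y)f(x)f(y),\qquad \phi_W(m):=\min_{|f|=m}e(f).
\]
The minimum exists because the set of such $f$ is weakly compact in $L^2$ and $e$ is weakly continuous on it. We identify sets with their indicator functions. A \emph{half} is a function of size $5$.

Let $N(x):=\{y:W(x,y)>0\}$. A set $S$ is \emph{independent} if $e(S)=0$, and $a(W)$ is the largest measure of an independent set. Thus $a(W)\ge m$ if and only if $\phi_W(m)=0$. A graphon is \emph{triangle-free} if its triangle density is zero. In that case $N(x)$ is independent for almost every $x$, and $|N(x)\cap N(y)|=0$ for almost every pair with $W(x,y)>0$.

A graph $G$ on $n$ vertices defines a $\{0,1\}$-valued graphon $W_G$, in which each vertex is an interval of length $10/n$. By Lemma~\ref{l:round},
\begin{equation}\label{e:round}
\text{some $\lfloor\alpha n\rfloor$ vertices of $G$ span at most $\phi_{W_G}(10\alpha)\,n^2/100$ edges.}
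\end{equation}
Conjecture~\ref{c:erdos} therefore corresponds to $\phi_W(5)\le2$. We call $W$ a \emph{uniform blowup} of $H$ if $\Omega$ splits into classes of equal measure, indexed by $V(H)$, such that $W=1$ between adjacent classes and $W=0$ elsewhere.

Let $\|U\|_\square$ be the supremum of $|\iint U(x,y)f(x)g(y)|$ over $f,g:\Omega\to[0,1]$. Directly from the definitions,
\begin{equation}\label{e:lip}
|\phi_W(m)-\phi_{W'}(m')|\le\|W-W'\|_\square+10|m-m'|.
\end{equation}
If $W$ is a uniform blowup of a graph on $k$ vertices, then $W-W'$ has constant sign on each of the $k^2$ blocks, so
\begin{equation}\label{e:l1}
\|W-W'\|_1\le k^2\|W-W'\|_\square .
\end{equation}
Finally, we need the compactness theorem of Lov\'asz and Szegedy and the continuity of triangle density.

\begin{fact}[see~\cite{Lovasz}]\label{f:compact}
Every sequence of triangle-free graphons has a subsequence which, after measure-preserving rearrangements of its terms, converges in $\|\cdot\|_\square$ to a triangle-free graphon.
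\end{fact}

\section{Weighted graphs that are locally denser than the $5$-cycle}\label{s:lower}

The Petersen graph has two kinds of optimal halves: a star together with one more vertex, and five vertices of an induced matching with three edges. For slightly smaller sets only the first kind is optimal. Giving a small weight to the vertices $w_i$ makes the first kind more expensive and the second kind cheaper. Below one half this is a gain.

\begin{lem}\label{l:pstar}
Let $0<\eta\le1/5$. Give weight $1$ to the vertices of $P$ and weight $\eta$ to $w_1,\dots,w_5$. If $4+5\eta\le m<6$, then every selection of size $m$ in $P^*$ has cost at least
\[
\min\big\{\,m-3-\eta,\ \ (2+2\eta)(m-4-4\eta)+4\eta\,\big\}.
\]
\end{lem}
\begin{proof}
Any five vertices of $P$ span at least two edges. Otherwise four of them form a star, and the fifth has two neighbors in it. It follows that any six vertices span at least three edges.

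Let $s_i$ be the amount taken from $w_i$, and let $s=\sum s_i$. By Lemma~\ref{l:round} we may assume that on $P$ the selection consists of a set $X$ and an amount $\lambda\in[0,1)$ of one further vertex $v$. Then $|X|+\lambda=m-s$, so $X$ has four or five elements.

Suppose first that $X$ is not a star. The cost inside $P$ is
\[
(1-\lambda)e(X)+\lambda e(X+v)\ge(1-\lambda)(|X|-3)+\lambda(|X|-2)=m-s-3 .
\]
The pairs in $X$ cover at least four points of $[5]$, so at most one $w_i$ has no neighbor in $X$. Hence the edges at $w_1,\dots,w_5$ cost at least $s-\eta$, and the total is at least $m-3-\eta$.

Otherwise we may assume that $X=Z_1$ and $v=23$. Write $s_i=\eta-d_i$ for $i\ge2$, and put $d=d_2+\dots+d_5$ and $r=m-4-4\eta$. Then $\lambda=r+d-s_1$, and the cost is
\begin{align*}
2\lambda+4s_1+(4\eta-d)+\lambda(s_2+s_3)
&\ge(2+2\eta)\lambda+4s_1+4\eta-2d\\
&=(2+2\eta)r+4\eta+2\eta d+(2-2\eta)s_1 .
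\end{align*}
The last two terms are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Take large blowups of $P^*$ with class sizes proportional to the weights in Lemma~\ref{l:pstar}, and put $m=\alpha(10+5\eta)$. When the lemma applies, $\beta(\alpha)$ is at least the minimum in the lemma divided by $(10+5\eta)^2$.

Fix $\alpha\in(2/5,1/2)$. The lemma applies for all small $\eta$. The value to be exceeded is
\[
c:=\frac{5\alpha-2}{25}(10+5\eta)^2=(2+\eta)(m-4-2\eta).
\]
As $\eta\to0$, we have $m-3-\eta-c\to5-10\alpha>0$. Also
\[
(2+2\eta)(m-4-4\eta)+4\eta-c=\eta(m-4-6\eta),
\]
which is positive for small $\eta$, since $m\to10\alpha>4$. This proves the first statement.

For the second, let $\alpha=\frac12-s$ and $\eta=20s/3\le1/5$. Then $m=5+\eta-\frac34\eta^2$, and the lemma applies. The two terms of the minimum are $2-\frac34\eta^2$ and $2-\frac{15}2\eta^2-\frac32\eta^3$, and both are at least $2-9\eta^2$. Therefore
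\[
\beta(\alpha)\ge\frac{2-9\eta^2}{(10+5\eta)^2}\ge\frac{(2-9\eta^2)(1-\eta)}{100}\ge\frac{2-2\eta-9\eta^2}{100}=\frac1{50}-\frac2{15}s-4s^2.\qedhere
\]
\end{proof}

In these graphs a star gives an independent set containing a fraction $4/(10+5\eta)\ge\frac25-\frac\eta5$ of the vertices. The example in the introduction has classes of sizes $10$ and $1$, and corresponds to $\eta=0.1$ and $m=5.1$.

\section{Halves containing a maximum independent set}\label{s:indep}

In this section $W$ is a $\{0,1\}$-valued triangle-free graphon with $a:=a(W)<5$. Fix an independent set $A$ of measure $a$, and let
\[
B:=\Omega\setminus A,\qquad h:=5-a,\qquad t(x):=|N(x)\cap A|/a\quad(x\in B).
\]
Adjacent points of $B$ have disjoint neighborhoods in $A$, so $\{t>1/2\}$ is independent and has measure at most $a$. Hence
\begin{equation}\label{e:Dlarge}
|\{x\in B:t(x)\le1/2\}|\ge10-2a=2h .
\end{equation}
Put $L:=\{x\in B:t(x)<1/2\}$.

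Razborov~\cite{Raz} proved part (i) of the next lemma for $a\ge15/4$, also by using the neighborhood of a random vertex. We give a short proof, valid for all $a$, which keeps track of equality.

\begin{lem}\label{l:indep}
Let $D\subseteq\{t\le1/2\}$ have measure $2h$.
\begin{enumerate}
\item[(i)] We have $\phi_W(5)\le ah/2$.
\item[(ii)] Suppose that $a=4$, $|D\cap L|>0$, and $|N(w)\cap(D\setminus L)|<1$ for almost every $w\in A$. Then $\phi_W(5)<2$.
\end{enumerate}
\end{lem}
\begin{proof}
For $T\subseteq D$ define
\[
g(T):=e(A\cup T)-\frac a2|T|=e(T)-a\int_T\Big(\frac12-t\Big).
\]
Suppose that $|N(w)\cap D|\ge h$ for a set of $w\in A$ of positive measure. For a typical such $w$, choose $T\subseteq N(w)\cap D$ of measure $h$. Then $T$ is independent, so $g(T)\le0$, and $A\cup T$ is the required half. Under the hypotheses of (ii) we have $h=1$, so $T$ meets $L$ in positive measure and $g(T)<0$.

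Otherwise $Q_w:=D\setminus N(w)$ has measure greater than $h$ for almost every $w\in A$. Choose $w\in A$ uniformly at random. A point $x\in D$ lies in $Q_w$ with probability $1-t(x)$. Two adjacent points $x,y\in D$ both lie in $Q_w$ with probability $(\frac12-t(x))+(\frac12-t(y))$. Writing $d(x):=|N(x)\cap D|$, we obtain
\begin{equation}\label{e:avg}
\E\,g(Q_w)=\int_D\Big(\frac12-t(x)\Big)\Big(d(x)-a\big(1-t(x)\big)\Big)\,dx .
\end{equation}
Since $N(x)$ is independent, $d(x)+at(x)\le a$. So (\ref{e:avg}) is nonpositive. Under the hypotheses of (ii) it is negative, because $d(x)\le|D|=2<4(1-t(x))$ on $L$.

Fix $w$ with $|Q_w|>h$ and $g(Q_w)\le\E\,g(Q_w)$, and let $\theta=h/|Q_w|$. The half $f=1_A+\theta1_{Q_w}$ satisfies
\[
e(f)-\frac{ah}2=\theta^2e(Q_w)-\theta a\int_{Q_w}\Big(\frac12-t\Big)\le\theta g(Q_w).
\]
Both statements follow.
\end{proof}

\section{Extremal graphons with a large independent set}\label{s:extremal}

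\begin{thm}\label{t:graphon}
Let $W$ be a triangle-free graphon with $a(W)\ge4$ and $\phi_W(5)\ge2$. Then $W$ is a uniform blowup of $C_5$ or of $P$.
\end{thm}
\begin{proof}
We first note that we may increase $W$ pointwise, as long as the hypotheses are preserved. Indeed, suppose that $W\le W'$, where $W'$ is a uniform blowup of $H\in\{C_5,P\}$. For each edge $uv$ of $H$ there is a half of cost $2$ in $W'$ which is positive on the classes of $u$ and $v$. To get one, extend a maximum independent set by part or all of one more class, and use edge-transitivity. If $W<W'$ on a set of positive measure, one of these halves has cost less than $2$ in $W$. Thus $W=W'$.

In particular, we may replace $W$ by the indicator function of $\{W>0\}$. Clearly $a(W)<5$, and then Lemma~\ref{l:indep}(i) and (\ref{e:Dlarge}) give $a(W)=4$. We use the notation of Section~\ref{s:indep}, so that $|A|=4$, $|B|=6$ and $h=1$.

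If two points of $B\setminus L$ are adjacent, then both have $t=1/2$, and their neighborhoods in $A$ are complementary. Divide $\{t=1/2\}$ into classes according to the neighborhood in $A$, up to null sets. Only countably many classes have positive measure. The neighbors in $B\setminus L$ of a point of $B\setminus L$ lie in a single class, so by Fubini's theorem almost every edge in $B\setminus L$ joins two complementary classes of positive measure. List these pairs of classes as $(X_i,Y_i)$, $i=1,2,\dots$, with measures $x_i\ge y_i>0$. The points of $X_i$ have a neighborhood $A_i$ in $A$, those of $Y_i$ have the neighborhood $A\setminus A_i$, and $|A_i|=2$. We call $X_i$ and $Y_i$ the \emph{sides} of the $i$th pair.

Let $\nu:=\sum y_i$. The set $B\setminus(L\cup\bigcup Y_i)$ is independent, so
\begin{equation}\label{e:nu}
\nu\ge2-|L| .
\end{equation}

\begin{claim}
The set $L$ is null.
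\end{claim}
\begin{proof}
Suppose not. If $|L|\ge2$, let $D\subseteq L$ have measure $2$. Otherwise, by (\ref{e:nu}), we can choose $D_0\subseteq\bigcup(X_i\cup Y_i)$ of measure $2-|L|$ that meets the two sides of each pair in equal measure, and we let $D=L\cup D_0$. Almost every $w\in A$ is adjacent to exactly one side of each pair, so $|N(w)\cap D_0|=|D_0|/2<1$. In both cases Lemma~\ref{l:indep}(ii) gives $\phi_W(5)<2$, a contradiction.
\end{proof}

Let $Z:=B\setminus\bigcup(X_i\cup Y_i)$. Join $X_i$ completely to $Y_i$ for each $i$, and join $Z$ completely to $A$. This creates no triangle and keeps $A$ independent, so we may assume that all these edges are present. We have $2\le\nu\le3$. Also $x_i\le2$, because $X_i\cup(A\setminus A_i)$ is independent. Number the pairs so that $x:=x_1$ is the largest of the $x_i$.

Consider the half that equals $1-1/\nu$ on $\bigcup Y_i$, equals $1$ on the rest of $B$, and vanishes on $A$. Its cost is at least $2$, so
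\begin{equation}\label{e:inB}
2\le\Big(1-\frac1\nu\Big)\sum_i x_iy_i\le x(\nu-1).
\end{equation}
In particular $x\ge1$.

\vskip5pt\noindent\textbf{Case 1: $x>1$.}
Put $\ell:=x+\nu-y_1\ge\nu\ge2$ and $A^-:=A\setminus A_1$. Given $A'\subseteq A$ and $i\ge2$, one side of the $i$th pair has degree at most $|A'|/2$ into $A'$. We will take a subset $S_i$ of measure $y_i$ from one side of each pair with $i\ge2$. The set $S=\bigcup_{i\ge2}S_i$ has measure $\ell-x$, and $S\cup X_1$ is independent.

Suppose that $\ell\ge3$. Choose every $S_i$ with degree at most $1$ into $A^-$. Then $X_1\cup A^-$, together with a subset of $S$ of measure $3-x$, is a half of cost at most $3-x<2$. This is impossible, so $\ell=2+p$ with $0\le p<1$.

Let $y$ be the largest $y_i$ with $i\ge2$, say $y=y_2$. If there is only one pair, let $y=0$. Choose $S_2$ with degree $c\le1$ into $A^-$. Its degree into $A_1$ is $2-c$, so its non-neighbors in $A_1$ have measure $c$. Choose $M\subseteq A_1$ of measure $1-p$ containing as many of these non-neighbors as possible, and let $A'=A^-\cup M$. (If $y=0$, then $M$ is arbitrary.) The degree of $S_2$ into $A'$ is $\max(c,1-p)\le1$. For $i\ge3$ choose $S_i$ with degree at most $|A'|/2=(3-p)/2$ into $A'$. Now $X_1\cup S\cup A'$ is a half, and therefore
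\[
2\le x(1-p)+y+(2+p-x-y)\frac{3-p}2 .
\]
This rearranges to
\[
x(1+p)+y(1-p)\le(2-p)(1+p)=2+p(1-p).
\]
Hence $x\le2-p$. By (\ref{e:inB}) we have $x(1+p)\ge x(\nu-1)\ge2$, so also $y\le p$.

Next, $\sum_{i\ge2}x_i\le6-x-\nu=4-p-y_1$. Using $y_1\le x$ and $p<x\le2-p$, we get
\[
\sum_ix_iy_i\le xy_1+p(4-p-y_1)\le x^2+p(4-p-x)\le(2-p)^2+2p .
\]
Since $\nu\le2+p$, the first inequality of (\ref{e:inB}) yields
\[
2\le\frac{1+p}{2+p}\big(4-2p+p^2\big)=2-\frac{p^2(1-p)}{2+p}.
\]
So $p=0$, and hence $y=0$. There is just one pair, and $2\le\nu=y_1\le x_1\le2$. The sets $X_1,A_1,Z,A^-,Y_1$ all have measure $2$, and in this cyclic order they form a uniform blowup of $C_5$.

\vskip5pt\noindent\textbf{Case 2: $x=1$.}
By (\ref{e:inB}) we have $\nu=3$, which forces $x_i=y_i$ for all $i$ and $|Z|=0$. Equality holds throughout (\ref{e:inB}), so every $x_i$ equals $1$. Thus there are exactly three pairs.

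Choose one side of each pair, and let $S$ be the union of the three sides. For $w\in A$ let $k(w)\in\{0,1,2,3\}$ be the degree of $w$ into $S$. Then $\int_Ak=6$. Let $\mu$ be an integer median of $k$, and let $A'\subseteq A$ be a set of measure $2$ on which $k$ is smallest. The half $S\cup A'$ has cost
\[
\int_{A'}k=\frac12\Big(6-\int_A|k-\mu|\Big).
\]
The last integral equals $6$ if $\mu\in\{0,3\}$, equals $2+2|\{k=0\}|$ if $\mu=1$, and equals $2+2|\{k=3\}|$ if $\mu=2$. As the cost is at least $2$, one of the sets $\{k=0\}$ and $\{k=3\}$ is null.

Define $\chi:A\to\{\pm1\}^3$ by $\chi_i(w)=1$ if and only if $w\in A_i$. Since the choice of sides was arbitrary, $\chi$ never takes two opposite values with positive measure. Let $z_1,\dots,z_4$ be the vectors in $\{\pm1\}^3$ whose coordinates have product $1$, and put $\lambda_j:=|\{\chi=z_j\}|-|\{\chi=-z_j\}|$. Then
\[
\sum_j|\lambda_j|=4\qquad\text{and}\qquad\sum_j\lambda_jz_j=\int_A\chi=0 .
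\]
Up to scaling, the only linear relation among the $z_j$ is $\sum z_j=0$. So the $\lambda_j$ are all $1$ or all $-1$. Thus $A$ splits into four parts of measure $1$, and the six sides are joined to the six different unions of two parts. Two sides are adjacent when their unions are complementary. This is a uniform blowup of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
We have $a(W_G)\ge4$, and $\phi_{W_G}(5)\ge2$ by (\ref{e:round}). By Theorem~\ref{t:graphon}, $W_G$ is a uniform blowup of $C_5$ or $P$. In these two graphs distinct vertices have distinct neighborhoods, so the interval of each vertex of $G$ lies in a single class.
\end{proof}

\section{Neighborhoods of the $5$-cycle and the Petersen graph}\label{s:local}

Let $H\in\{C_5,P\}$. We use two properties of $H^*$.
\begin{enumerate}
\item[(a)] Every independent set of $H$ lies in the neighborhood of a vertex of $H^*$.
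\item[(b)] Any two vertices of $H^*$ that are equal or non-adjacent have a common neighbor in $V(H)$.
\end{enumerate}
Property (a) follows from the lists of maximal independent sets. For (b), recall that $H$ has diameter two. In $P^*$, the vertices $w_i$ and $w_j$ have the common neighbor $ij$, and a pair not containing $i$ has a neighbor in $Z_i$.

A weight function on $H^*$ is \emph{$\eps$-balanced} if its total is $10$, the weight of every vertex of $H$ is within $\eps$ of $10/|V(H)|$, and all other weights are at most $\eps$. A random selection $f$ is \emph{$c$-uniform} if $\E[f(u)f(v)]\ge c$ for every edge $uv$ of $H^*$. These notions come from~\cite{NY}. The next lemma is a form of the comparison argument given there for halves, and applies to selections of any size.

\begin{lem}\label{l:compare}
For all $c,\eps>0$ there is $\delta>0$ such that the following holds. Let $W$ be a $\{0,1\}$-valued triangle-free graphon with $\|W-W_0\|_1\le\delta^2$, where $W_0$ is a uniform blowup of $H$. Then there is an $\eps$-balanced weight function on $H^*$ such that $\phi_W(m)\le\E\,e(f)$ for every $m$ and every $c$-uniform random selection $f$ of size $m$.
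\end{lem}
\begin{proof}
Take $\delta=\min(\eps,c/88,1/2)$, and let $V_v$ be the classes of $W_0$. The set $J$ of points $x$ with $\int|W(x,y)-W_0(x,y)|\,dy>\delta$ has measure at most $\delta$. For $x\in J$ let
\[
I(x):=\{v\in V(H):|N(x)\cap V_v|>\delta\}.
\]
This set is independent in $H$. Otherwise, as $N(x)$ is independent, $W$ and $W_0$ would differ on a set of measure greater than $\delta^2$.

Define $\tau:\Omega\to V(H^*)$ as follows. For $x\in V_v\setminus J$ let $\tau(x)=v$. For $x\in J$ use (a) to choose a vertex $\tau(x)$, depending only on $I(x)$, whose neighborhood contains $I(x)$. The weights $\omega(v)=|\tau^{-1}(v)|$ are $\eps$-balanced.

Call a pair $(x,y)$ \emph{extra} if $W(x,y)=1$ and $\tau(x)\tau(y)\notin E(H^*)$. Call it \emph{missing} if $W(x,y)=0$ and $\tau(x)\tau(y)\in E(H^*)$. For each $x$, the points forming an extra pair with $x$ have measure at most $11\delta$. Indeed, those in $J$ contribute at most $\delta$. The others contribute at most $\delta$ if $x\notin J$, and at most $\delta$ per class if $x\in J$.

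Let $q(x)$ be the measure of the points forming a missing pair with $x$. If $(x,y)$ is extra, then by (b) the vertices $\tau(x),\tau(y)$ have a common neighbor $v\in V(H)$. Almost no point of $\tau^{-1}(v)$ is adjacent to both $x$ and $y$, so $q(x)+q(y)\ge\omega(v)\ge1/2$. Thus every extra pair meets the set $\{q\ge1/4\}$, whose measure is at most $4\int q$. The extra pairs therefore have measure at most $88\delta\int q$, while the missing pairs have measure $\int q$.

The function $f\circ\tau$ has size $m$. Its expected cost in $W$ exceeds $\E\,e(f)$ by at most $\frac12(88\delta-c)\int q\le0$.
\end{proof}

It remains to find good uniform selections. Those for $C_5$ are the ones used in~\cite{NY}, and the family $f_{ij}$ below is a simplified form of the halves used there for $P^*$.

\begin{lem}\label{l:select}
There are $\eps>0$ and $K$ such that, for every $\eps$-balanced weight function on $H^*$ and every $\sigma$ with $|\sigma|\le\eps$, there is a $(1/800)$-uniform random selection $f$ of size $5+\sigma$ with
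\[
\E\,e(f)\le b(\sigma):=\begin{cases}2+2\sigma,&\text{if }\sigma\ge0,\\ 2+\frac43\sigma+K\sigma^2,&\text{if }\sigma\le0.\end{cases}
\]
\end{lem}
\begin{proof}
Put $m=5+\sigma$. Throughout, $\eps$ is sufficiently small and implied constants are absolute.

\vskip5pt\noindent\textbf{The $5$-cycle.}
Let the vertices be $v_i$ for $i\in\mathbb Z_5$, with edges $v_iv_{i+2}$ and weights $x_i$. For a uniformly random $i$, take all of $v_i$ and $v_{i+1}$, and the amount $m-x_i-x_{i+1}=1+O(\eps)$ from $v_{i+2}$. This selection is $(1/20)$-uniform. Its expected cost is
\[
\frac15\sum_ix_i(m-x_i-x_{i+1})=2m-\frac1{10}\sum_i(x_i+x_{i+1})^2\le2m-8=2+2\sigma .
\]
This is at most $b(\sigma)$.

\vskip5pt\noindent\textbf{The Petersen graph.}
Let $y_i=\omega(w_i)$ and $Y=\sum y_i$. The average weight of a vertex of $P$ is $u=1-Y/10$. Choose an ordered pair $(i,j)$ of distinct elements of $[5]$ uniformly at random, and put
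\[
E_{ij}:=Z_j\setminus\{ij\},\qquad T_{ij}:=\{kl:\ k,l\notin\{i,j\}\}.
\]
These are independent triples, joined by a perfect matching, and $w_i$ has no neighbor in either.

Let $X=\omega(E_{ij})$. The selection $f_{ij}$ takes all of $E_{ij}$ and $w_i$, and the amount $(m-y_i-X)/3=\frac23+O(\eps)$ from each vertex of $T_{ij}$. Its size is $m$ and its cost is $X(m-y_i-X)/3$. We have $\E X=3u$, $\E y_i=Y/5$ and $-\Var X-\Cov(X,y_i)\le\frac14\Var y_i\le Y^2$. Therefore
\begin{equation}\label{e:f}
\E\,e(f_{ij})\le u\Big(m-\frac Y5-3u\Big)+Y^2=2+\sigma-\frac Y{10}+O(Y^2+|\sigma|Y).
\end{equation}

Let $U_i=Z_i\cup\{w_k:k\ne i\}$ and $R=\omega(U_i)$. The selection $g_{ij}$ takes all of $U_i$, and the amount $(m-R)/3=\frac13+O(\eps)$ from each vertex of $T_{ij}$. Its size is $m$. Every edge of $P^*$ has both ends selected to an extent at least $1/4$, and one of them fully, for some $(i,j)$. So $g_{ij}$ is $(1/80)$-uniform.

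To estimate its cost, fix $i$. Each vertex of $U_i$ is adjacent to three of the six pairs avoiding $i$, and each of these pairs lies in $T_{ij}$ for two of the four values of $j$. Hence the edges between $U_i$ and $T_{ij}$ cost $R(m-R)/2$ on average over $j$. The edges inside $U_i$ cost $\sum_{k\ne i}y_k\,\omega(ik)$. Averaged over $i$, this equals
\[
\frac15\sum_ky_k\,\omega(Z_k)\le\frac15\sum_ky_k\,\omega(U_k)=\E[y_iR].
\]
Now $\bar R:=\E R=4u+4Y/5=4+2Y/5$, and $-\frac12\Var R+\Cov(y_i,R)\le\frac12\Var y_i\le Y^2$. Therefore
\begin{equation}\label{e:g}
\E\,e(g_{ij})\le\frac{\bar R(m-\bar R)}2+\frac{Y\bar R}5+Y^2=2+2\sigma+\frac Y5+O(Y^2+|\sigma|Y).
\end{equation}

Let $f$ be $g_{ij}$ with probability $\theta$ and $f_{ij}$ otherwise. For $\theta\ge1/10$ this is $(1/800)$-uniform, and (\ref{e:f}) and (\ref{e:g}) give
\[
\E\,e(f)\le2+(1+\theta)\sigma+\frac{3\theta-1}{10}Y+O(Y^2+|\sigma|Y).
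\]
With $\theta=1/10$ and small $\eps$, this is at most $2+1.1\sigma-0.06Y$. That suffices if $\sigma\ge0$. It also suffices if $\sigma<0$ and $Y\ge4|\sigma|$, since it is then at most $2+1.34\sigma$. In the remaining case $\sigma<0$ and $Y<4|\sigma|$, and $\theta=1/3$ gives $2+\frac43\sigma+O(\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $K$ and $b(\sigma)$ be as in Lemma~\ref{l:select}. For $\sigma=10\alpha-5$, the bound in the theorem equals $b(\sigma)/100$. Suppose that the theorem fails with this $K$ for $\gamma=1/j$, for every large $j$. Let $W_j$ be the graphons of the counterexamples. By (\ref{e:round}) there are $\sigma_j\to0$ such that
\begin{equation}\label{e:counter}
\phi_{W_j}(5+\sigma_j)>b(\sigma_j),\qquad \phi_{W_j}(4-10/j)\le100/j .
\end{equation}
By Fact~\ref{f:compact} we may assume that $W_j$ converges in cut norm to a triangle-free graphon $W$. By (\ref{e:lip}), $\phi_W(5)\ge2$ and $\phi_W(4)=0$. Theorem~\ref{t:graphon} shows that $W$ is a uniform blowup of $C_5$ or $P$, and then $\|W_j-W\|_1\to0$ by (\ref{e:l1}). For large $j$, Lemmas~\ref{l:compare} and~\ref{l:select} give $\phi_{W_j}(5+\sigma_j)\le b(\sigma_j)$. This contradicts (\ref{e:counter}).
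\end{proof}

The large sparse set was used only to identify the limit $W$. Suppose that Conjecture~\ref{c:erdos} holds in the strong form that the two known examples are the only triangle-free graphons with $\phi_W(5)\ge2$. Then the same proof applies to all triangle-free graphs. Together with Theorem~\ref{t:lower}, it shows under this assumption that $\beta$ has a corner at $1/2$, with left derivative $2/15$ and right derivative $1/5$.

\end{document}
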